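# Sharp angle criteria for minimal scaling–rotation curves of symmetric positive-definite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jung, Schwartzman and Groisser showed that a closest pair of eigen-decompositions of two symmetric positive-definite (SPD) matrices determines a minimal scaling–rotation curve. We replace the hypothesis that the pair is closest, which is a global optimization problem, by explicit conditions that hold in every dimension and for all eigenvalue multiplicities. If the eigenvalues are matched in order, the first-order condition for minimality is sufficient as long as no rotation angle exceeds $\pi/4$. Below this angle the minimal curve is unique and can be found by a convex program. The constant $\pi/4$ is optimal for every pair of nonscalar multiplicity types. For matrices with distinct eigenvalues we determine the optimal angle for every pair of spectra and every matching, and we characterize the matchings that occur along minimal curves.

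## 1. Introduction

In applications such as diffusion tensor imaging, the eigenvalues and eigenvectors of an SPD matrix carry separate meanings. Scaling–rotation curves, proposed in [11], deform a matrix by turning its eigenvectors and rescaling its eigenvalues at constant rates. Jung, Schwartzman and Groisser [7] identified these curves with images of geodesics in the space of eigen-decompositions. Their main result [7, Theorem 3.14] says that a *minimal pair*, that is, a closest pair of eigen-decompositions of $X$ and $Y$, determines a minimal curve from $X$ to $Y$.

To apply that theorem one must know that a pair is minimal. For $p\times p$ matrices with distinct eigenvalues this means comparing it with $2^{p-1}p!$ candidates. With repeated eigenvalues the candidates form a continuum, and the first-order condition is not sufficient. Procedures for $p=2,3$ are given in [7], and closed forms for these dimensions in [4]. For general $p$, the search is reduced in [5] to a list of nonconvex problems indexed by double cosets. The difficulty of this optimization is one motivation for the substitute for the Fréchet mean studied in [6].

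In this paper we give criteria for minimality in terms of the spectra and the *largest* rotation angle.

- For arbitrary multiplicities, we give a sufficient condition for minimality and uniqueness (Theorem 3.1). When eigenvalues are matched in order, it yields the optimal universal bound $\pi/4$. If in addition the two multiplicity patterns are nested, it yields the optimal bound for each pair of spectra (Corollary 3.2).
- A minimal geodesic stays minimal when its rotation is scaled down. This constrains the matching of eigenvalues (Theorem 3.3).
- For distinct eigenvalues, we find the optimal angle for all spectra and all matchings (Theorem 3.4).
- When eigenvalues are matched in order and the angles are below $\pi/4$, the minimal curve can be computed by a convex program (Theorem 4.1).

The triangle inequality gives an easy criterion for distinct, similarly ordered eigenvalues: it suffices that the root sum of squares of the angles be at most $\pi/4$. Our criterion allows each of the $\lfloor p/2\rfloor$ angles to be that large, and it allows repeated eigenvalues.

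There are related results for homogeneous spaces. A geodesic in a Grassmannian minimizes until one of its angles reaches $\pi/2$ [12], and this is a special case of Corollary 3.2(ii). The same angle appears in [2] for curves that minimize an operator-norm length. Injectivity radii of flag manifolds are studied in [3]. Our problem differs from these in two ways: the stabilizers at the two ends may be unrelated, and the eigenvalues may be rematched. The proofs use the trace inequalities of Peierls and Klein [1] and the semiconcavity of squared distance in nonnegative curvature. The conditions on cycles below are a form of cyclical monotonicity [10] with a slack term.

Section 2 fixes notation. Section 3 states the criteria, Section 4 treats computation, and Section 5 describes what remains open. All proofs are in the appendices.

## 2. Scaling–rotation curves and their parameters

We follow the notation of [7]. A prime denotes the transpose, $\|\cdot\|_F$ the Frobenius norm and $\|\cdot\|_2$ the operator norm. The dimension $p\ge2$ and the weight $k>0$ are fixed.

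A *version* of $X\in\mathrm{Sym}^+(p)$ is a pair $(U,D)\in \mathrm{SO}(p)\times\mathrm{Diag}^+(p)$ with $X=UDU'$. The versions of $X$ form the fiber $\mathcal E_X$. For $A$ antisymmetric and $L$ diagonal, the geodesic
$$\gamma(t)=(e^{tA}U,\;De^{tL}),\qquad 0\le t\le1,$$
has squared length $\frac k2\|A\|_F^2+\|L\|_F^2$. Its image in $\mathrm{Sym}^+(p)$ is the scaling–rotation curve
$$\chi(t)=e^{tA}UDe^{tL}U'e^{-tA}.$$
The moduli of the eigenvalues of $A$ are the *rotation angles*, so the largest angle is $\|A\|_2$.

Put $X=\chi(0)$, $Y=\chi(1)$ and $\Lambda=De^L$. The distance $d_{\mathcal{SR}}(X,Y)$ is the least length of a geodesic from $\mathcal E_X$ to $\mathcal E_Y$. We call $\gamma$ *minimal* if it has this length. In that case its endpoints are a minimal pair and $\chi$ is a minimal scaling–rotation curve.

Write $D=\mathrm{diag}(d_i)$, $\Lambda=\mathrm{diag}(\lambda_i)$, $x_i=\log d_i$ and $y_i=\log\lambda_i$.

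**Definition 2.1.**

(i) The geodesic $\gamma$ is *perpendicular* if $(U'AU)_{ij}=0$ whenever $d_i=d_j$ or $\lambda_i=\lambda_j$.

(ii) $D$ and $\Lambda$ are *similarly ordered* if $(x_i-x_j)(y_i-y_j)\ge0$ for all $i,j$.

(iii) $D$ and $\Lambda$ are *nested* if either $\lambda_i=\lambda_j$ always implies $d_i=d_j$, or $d_i=d_j$ always implies $\lambda_i=\lambda_j$.

Condition (i) says that $\gamma$ meets both fibers at right angles, so every minimal geodesic satisfies it. It is automatic when $D$ and $\Lambda$ both have distinct entries. Condition (iii) holds whenever one of them does.

A permutation $\sigma\in S_p$ replaces the list of pairs $(d_i,\lambda_i)$ by the list $(d_i,\lambda_{\sigma(i)})$. It changes the squared amount of scaling by
$$\Delta(\sigma)=\sum_i(x_i-y_{\sigma(i)})^2-\sum_i(x_i-y_i)^2=2\sum_i x_i(y_i-y_{\sigma(i)}).$$
Let $M(\sigma)$ be the number of pairs that must be replaced to turn the first list into the second, where both lists are regarded as multisets. For distinct eigenvalues, $M(\sigma)$ is the number of indices moved by $\sigma$.

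## 3. Criteria for minimal scaling–rotation curves

### 3.1. Arbitrary eigenvalue multiplicities

Our main result is the following.

**Theorem 3.1.** *Let $\gamma$ be perpendicular, with $\|A\|_2\le\omega$. Assume either that $\omega\le\pi/4$, or that $D$ and $\Lambda$ are nested and $\omega\le\pi/2$. If*
$$\Delta(\sigma)\ \ge\ \frac{k\pi}{2}\Big(\omega-\frac\pi4\Big)M(\sigma)\qquad\text{for all }\sigma\in S_p,\tag{3.1}$$
*then $\gamma$ is minimal. If moreover $\|A\|_2<\omega$, then $\chi$ is the only minimal scaling–rotation curve from $X$ to $Y$.*

The uniqueness criterion of [7, Theorem 3.15] starts from a known minimal pair and requires one matrix to have distinct eigenvalues or to be scalar. Neither assumption is needed here.

For similarly ordered eigenvalues, the theorem gives optimal constants.

**Corollary 3.2.** *Let $D$ and $\Lambda$ be nonscalar and similarly ordered, and let $\gamma$ be perpendicular.*

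(i) *If $\|A\|_2\le\pi/4$, then $\gamma$ is minimal. For no pair of nonscalar multiplicity patterns does this hold, for all spectra, with a larger constant.*

(ii) *Suppose that $D$ and $\Lambda$ are nested. Let $g$ be the least positive value of $(x_i-x_j)(y_i-y_j)$, and put*
$$\omega_0=\min\Big\{\frac\pi2,\ \frac\pi4+\frac{2g}{k\pi}\Big\}.$$
*If $\|A\|_2\le\omega_0$, then $\gamma$ is minimal. For the given $D$ and $\Lambda$, no larger constant has this property.*

*In both parts, the minimal curve is unique if the bound on $\|A\|_2$ is strict.*

The threshold $\pi/4+2\epsilon^2/\pi$ appears in a $2\times2$ example of [7, §3.5]. Part (ii) shows that rotation in a single plane remains the worst case in every dimension.

*Example.* Nesting cannot be dropped from (ii). Let $U=I$, $D=\mathrm{diag}(a,a,b,b)$ and $\Lambda=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_2,\lambda_4)$, with $a<b$ and $\lambda_1<\lambda_2<\lambda_4$. Let $A$ generate quarter turns in the coordinate planes $(1,3)$ and $(2,4)$. Then $\gamma$ is perpendicular, $\|A\|_2=\pi/2$, and $Y=\mathrm{diag}(\lambda_2,\lambda_4,\lambda_1,\lambda_2)$. A single quarter turn in the plane $(2,3)$ joins $X$ to $Y$ with the same list of eigenvalue pairs. So $\gamma$ is not minimal, however large the gaps between eigenvalues are.

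### 3.2. A necessary condition on the scaling

The next result holds for all multiplicities and involves no bound on the angles.

**Theorem 3.3.** *If the geodesic with parameters $(U,D,A,L)$ is minimal, then so is the geodesic with parameters $(U,D,sA,L)$ for every $s\in[0,1]$. In particular, every cycle $\sigma\in S_p$ of length $\ell$ satisfies*
$$\Delta(\sigma)\ \ge\ -\frac{k\pi^2(\ell^2-1)}{6\ell}.\tag{3.2}$$

For a transposition, (3.2) reads $(x_i-x_j)(y_i-y_j)\ge-k\pi^2/8$. Suppose, therefore, that the least nonzero gaps between the log-eigenvalues of $X$ and of $Y$ have product greater than $k\pi^2/8$. Then every minimal pair is similarly ordered, whatever the dimension and the eigenvectors.

### 3.3. Distinct eigenvalues

For distinct eigenvalues we can treat every matching exactly. Define
$$\psi_\omega(\ell)=\frac{\pi^2(\ell^2-1)}{6\ell}-\frac{\pi\omega}{\ell}\Big\lfloor\frac{\ell^2}2\Big\rfloor .$$
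Let $\omega_*$ be the largest real number $\omega\le\pi/2$ such that $\Delta(\sigma)+k\psi_\omega(\ell)\ge0$ for every cycle $\sigma$ of every length $\ell\ge2$. Explicitly,
$$\omega_*=\min\left\{\frac\pi2,\ \min_{\sigma\text{ a cycle}}\ \frac{\pi^2(\ell^2-1)/6+\ell\,\Delta(\sigma)/k}{\pi\lfloor \ell^2/2\rfloor}\right\}.\tag{3.3}$$

**Theorem 3.4.** *Suppose that $D$ and $\Lambda$ each have distinct entries.*

(i) *If $\omega_*<0$, then $\gamma$ is not minimal for any $A$.*

(ii) *If $\omega_*\ge0$, then $\gamma$ is minimal for every $A$ with $\|A\|_2\le\omega_*$. The minimal curve is unique if $\|A\|_2<\omega_*$.*

(iii) *If $\omega>\omega_*\ge0$, then $\gamma$ fails to be minimal for some $A$ with $\|A\|_2\le\omega$.*

Thus, for distinct eigenvalues, the inequalities (3.2) characterize the scaling velocities $L$ of minimal geodesics.

*Example.* Transpositions alone do not suffice. Take
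$$x=(-T,\,0,\,-\eta/T),\qquad y=(\eta/T,\,0,\,T),$$
with $k\pi^2/9<\eta<k\pi^2/8$ and $T$ large. Every transposition satisfies (3.2). The $3$-cycle that matches the eigenvalues in order has $\Delta=-4\eta+2\eta^2/T^2$, which violates (3.2).

## 4. Computation of minimal scaling–rotation curves

### 4.1. Checking the criteria

For $\omega\le\pi/4$, condition (3.1) says that the identity solves the linear assignment problem with costs
$$(x_i-y_j)^2+\tfrac{k\pi}2\big(\tfrac\pi4-\omega\big)\mathbf 1_{\{i\ne j\}}.$$
Indeed, $M(\sigma)$ is the least number of indices moved by a permutation that produces the same multiset of pairs as $\sigma$.

Formula (3.3) can also be evaluated efficiently. In the similarly ordered case $\omega_*=\omega_0$, by Corollary 3.2. Otherwise $\omega_*<\pi/4$. For $0\le\omega\le\pi/4$ we can write
$$\psi_\omega(\ell)=\Big(\frac{\pi^2}6-\frac{\pi\omega}2\Big)\ell-\varepsilon(\ell),\qquad \frac{\pi^2}{24\ell}\le\varepsilon(\ell)\le\frac{\pi^2}{6\ell}.$$
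It follows that $\psi_\omega(\ell_1+\ell_2)\ge\psi_\omega(\ell_1)+\psi_\omega(\ell_2)$. So the inequalities for cycles imply the same inequalities for closed walks with repeated indices. The least $\Delta$ over closed walks of each length $\ell\le p$ is found from min-plus powers of the matrix with entries $2x_i(y_i-y_j)$. In $O(p^4)$ operations this either finds $\omega_*$ or shows that it is negative.

### 4.2. Finding the minimal pair

With repeated eigenvalues, one still has to find a perpendicular geodesic. Let $(U_0,D)$ and $(V_0,\Lambda)$ be any versions of $X$ and $Y$ with nonincreasing eigenvalues. Let $\mathcal C$ be the set of all matrices $K=\mathbb E(H_2H_1')$, where $H_1,H_2$ are random real matrices such that
$$H_1D=DH_1,\qquad H_2\Lambda=\Lambda H_2,\qquad \mathbb E(H_1H_1')=\mathbb E(H_2H_2')=I.$$

These conditions involve only second moments. So $\mathcal C$ is a linear image of a set of positive semidefinite matrices of order at most $2p^2$ defined by linear equations. Relaxations of this kind are standard; see, for example, [9]. By the Cauchy–Schwarz inequality, $\|K\|_2\le1$ on $\mathcal C$.

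For $\|Z\|_2\le1$, define
$$\Phi(Z)=\operatorname{tr}f\big(\tfrac12(Z+Z')\big),\qquad f(c)=(\arccos c)^2 .$$
The function $\Phi$ is convex (see Appendix A).

**Theorem 4.1.** *Suppose that $\mathcal E_X$ and $\mathcal E_Y$ are joined by a perpendicular geodesic with similarly ordered eigenvalues and $\|A\|_2<\pi/4$. Then $K\mapsto\Phi(V_0KU_0')$ has a unique minimizer $K_*$ on $\mathcal C$, and $V_0K_*U_0'=e^A$. The unique minimal curve is*
$$\chi(t)=e^{tA}X^{1-t}\,(e^{-A}Ye^{A})^t\,e^{-tA}.$$

The hypothesis need not be verified in advance, since Corollary 3.2(i) can be applied to the output.

## 5. Discussion

The optimal angle is now known in three settings:

- uniformly over spectra, for similarly ordered eigenvalues of any multiplicities;
- for each similarly ordered, nested pair of spectra;
- for each pair of spectra without repetitions, under any matching.

We have not determined it for individual spectra in the two remaining cases.

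First, if $D$ and $\Lambda$ are similarly ordered but not nested, our results place the optimal angle between $\pi/4$ and $\omega_0$. The example in Section 3.1 shows that the upper value is not always attained.

Second, if eigenvalues are repeated and matched out of order, we do not know whether (3.2) is sufficient for the pure scaling to be minimal. The sufficient condition (3.1) with $\omega=0$ agrees with (3.2) on transpositions. On longer cycles their constants differ by a factor less than $4/3$.

Finally, the optimality statements concern all rotations up to a given angle. A particular geodesic may be minimal although its largest angle exceeds these bounds.

## Appendix A. Inequalities for rotation angles

For a unitary matrix $W$ with eigenvalues $e^{i\theta_j}$, $|\theta_j|\le\pi$, put $F(W)=\sum_j\theta_j^2$. This is the squared geodesic distance from $I$ to $W$ in $\mathrm U(p)$ with the Frobenius metric. Also
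$$F(W)=\operatorname{tr}f\big(\tfrac12(W+W^*)\big),$$
so $F=\Phi$ on orthogonal matrices.

Since $f'(\cos\theta)=-2\theta/\sin\theta$, the function $f$ is convex and decreasing on $[-1,1]$. Jensen's inequality gives Peierls' inequality: for every orthonormal basis $(v_j)$,
$$F(W)\ge\sum_j f(\operatorname{Re}v_j^*Wv_j).\tag{A.1}$$
In the same way, $\Phi(Z)$ is the maximum of $\sum_jf(v_j'Zv_j)$ over real orthonormal bases, so $\Phi$ is convex.

For $H$ unitary and $A$ skew-Hermitian, define
$$\varphi_H(A)=F(e^AH)-\|A\|_F^2 .$$

**Lemma A.1.**

(i) *For skew-Hermitian $B$ and $C$, we have $F(e^Be^C)\le\|B+C\|_F^2$.*

(ii) *Let $B$ be a random skew-Hermitian matrix that takes finitely many values, commutes with $A$, and has mean $A$. Then $\varphi_H(A)\ge\mathbb E\,\varphi_H(B)$. In particular, $s\mapsto\varphi_H(sA)$ is concave.*

*Proof.* (i) Let $Z(t)=-(1-t)B+tC$. The path $e^{Z(t)}$ joins $e^{-B}$ to $e^C$. Its derivative is $\int_0^1e^{uZ}(B+C)e^{(1-u)Z}\,du$, which has norm at most $\|B+C\|_F$.

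(ii) Write $e^AH=e^C$ with $\|C\|_F^2=F(e^AH)$. Then $e^BH=e^{B-A}e^C$, so (i) gives
$$\mathbb E F(e^BH)\le\mathbb E\|B-A\|_F^2+F(e^AH).$$
Now subtract $\mathbb E\|B\|_F^2=\mathbb E\|B-A\|_F^2+\|A\|_F^2$. ∎

We will apply (ii) as follows. Suppose that $\|A\|_2\le\omega$ with $\omega>0$, and let $i\alpha_j$ be the eigenvalues of $A$. Let $S$ be diagonal in an orthonormal eigenbasis of $A$, with random entries $\pm1$ of means $\alpha_j/\omega$. Then $\mathbb E(i\omega S)=A$ and $e^{i\omega S}=\cos\omega\,I+i\sin\omega\,S$. Lemma A.1(ii) gives
$$\varphi_H(A)\ \ge\ \mathbb E\,F(e^{i\omega S}H)-p\omega^2.\tag{A.2}$$

**Lemma A.2.** *Let $H$ have eigenvalues $e^{i\beta_j}$ with $|\beta_j|\le\pi$. If $\|A\|_2\le\omega\le\pi/2$, then*
$$\varphi_H(A)\ge\sum_j(\beta_j^2-2\omega|\beta_j|).$$

*Proof.* The case $\omega=0$ is immediate. Otherwise, let $(v_j)$ be an orthonormal eigenbasis of $H$, and put $s_j=v_j^*Sv_j\in[-1,1]$. Then
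$$\operatorname{Re}v_j^*e^{i\omega S}Hv_j=\cos\beta_j\cos\omega-s_j\sin\beta_j\sin\omega\le\cos(|\beta_j|-\omega).$$
By (A.1), $F(e^{i\omega S}H)\ge\sum_j(|\beta_j|-\omega)^2$. Now use (A.2). ∎

**Lemma A.3.** *Let $A$ be real antisymmetric with $\|A\|_2\le\omega$, where $0<\omega\le\pi/2$. Let $K$ be real with $\|K\|_2\le1$. Then*
$$\Phi(e^AK)-\Phi(e^A)\ \ge\ 2\omega\cot\omega\ \operatorname{tr}(I-K)-2\operatorname{tr}(AK).$$

*Proof.* Let $\Theta=(-A^2)^{1/2}$. Let $T$ and $T_0=\cos\Theta$ be the symmetric parts of $e^AK$ and $e^A$. Klein's inequality states that
$$\operatorname{tr}f(T)-\operatorname{tr}f(T_0)\ge\operatorname{tr}\big[f'(T_0)(T-T_0)\big].$$
It follows by expanding in eigenbases of $T$ and $T_0$ and using the tangent lines of $f$.

We have $f'(T_0)=-2\Theta/\sin\Theta$ and $e^A=\cos\Theta+A\,(\sin\Theta)/\Theta$, with the usual values at zero. Thus the right side equals
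$$\operatorname{tr}\big[f'(T_0)e^A(K-I)\big]=2\operatorname{tr}\big[(\Theta\cot\Theta+A)(I-K)\big].$$
Finally, $\operatorname{tr}A=0$, and both $\Theta\cot\Theta-\omega\cot\omega\,I$ and $I-\frac12(K+K')$ are positive semidefinite. ∎

## Appendix B. Additional lemmas and proofs

Conjugating by $U$, we may assume that $U=I$. Then $X=D$ and $Y=e^A\Lambda e^{-A}$. Define
$$\mathcal H=\{H\in\mathrm{SO}(p):\ H'\Lambda H\text{ commutes with }D\}.$$
For $H\in\mathcal H$, the joint eigenvalues of $D$ and $H'\Lambda H$ form a list $(d_i,\lambda_{\sigma(i)})$ for some $\sigma$. Put $\Delta(H)=\Delta(\sigma)$ and $M(H)=M(\sigma)$, and define
$$E_H(A)=\tfrac k2\varphi_H(A)+\Delta(H).$$

**Lemma B.1.** *The geodesic $\gamma$ is minimal if and only if $E_H(A)\ge0$ for all $H\in\mathcal H$. If $\|A\|_2<\pi$ and $E_H(A)>0$ for all $H\neq I$, then $\chi$ is the only minimal curve.*

*Proof.* Any versions of $X$ and $Y$ can be written as $(R_1,D_1)$ and $(e^AR_2,\Lambda_1)$, where $R_1D_1R_1'=D$ and $R_2\Lambda_1R_2'=\Lambda$. Put $H=R_2R_1'$. Then $H'\Lambda H=R_1\Lambda_1R_1'$, so $H\in\mathcal H$. The squared distance between the two versions is
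$$\tfrac k2F(e^AH)+\|L\|_F^2+\Delta(H).$$
This exceeds the squared length of $\gamma$ by $E_H(A)$. Every $H\in\mathcal H$ arises in this way, by choosing $R_1$ to diagonalize both $D$ and $H'\Lambda H$. This proves the first claim.

Under the stronger hypothesis, every minimal pair has $R_2=R_1$. Since $\|A\|_2<\pi$, the only shortest geodesic joining such a pair is $(e^{tA}R_1,\,D_1^{1-t}\Lambda_1^t)$. Its image is $e^{tA}D^{1-t}\Lambda^te^{-tA}=\chi(t)$. ∎

Let $P_a$ and $Q_b$ be the spectral projections of $D$ and $\Lambda$. Perpendicularity means that $P_aAP_a=Q_bAQ_b=0$ for all $a,b$. Consequently,
$$\operatorname{tr}(AB)=0\quad\text{whenever $B$ commutes with $D$ or with $\Lambda$.}\tag{B.1}$$

For $H\in\mathcal H$, put $\tilde Q_b=H'Q_bH$. Each $P_a$ commutes with each $Q_b$ and each $\tilde Q_b$. With $n_{ab}=\operatorname{tr}(P_aQ_b)$ and $\tilde n_{ab}=\operatorname{tr}(P_a\tilde Q_b)$, we have
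$$M(H)=\sum_{a,b}(n_{ab}-\tilde n_{ab})_+ .$$

The next lemma controls all competitors at once, including those that rematch eigenvalues.

**Lemma B.2.** *If $\gamma$ is perpendicular and $H\in\mathcal H$, then $|\operatorname{tr}(AH)|\le\|A\|_2\operatorname{tr}(I-H)$.*

*Proof.* Put
$$B_1=\sum_aP_aHP_a,\qquad B_2=\sum_bQ_bHQ_b,\qquad B_0=\sum_{a,b}P_aQ_bHP_aQ_b .$$
Since $P_a\tilde Q_b=\tilde Q_bP_a$ and $H\tilde Q_b=Q_bH$,
$$B_1H'B_2=\sum_{a,b}P_aHP_a\tilde Q_bQ_b=\sum_{a,b}P_aH\tilde Q_bP_aQ_b=B_0 .$$
Hence
$$(H-B_1)H'(H-B_2)=H-B_1-B_2+B_0 .$$
Multiply by $A$, take traces and use (B.1). This gives
$$|\operatorname{tr}(AH)|\le\|A\|_2\,\|H-B_1\|_F\,\|H-B_2\|_F\le\tfrac12\|A\|_2\big(2p-\|B_1\|_F^2-\|B_2\|_F^2\big).$$
Here we used that $B_1$ and $B_2$ are orthogonal projections of $H$ for the Frobenius inner product. Finally,
$$\|B_1\|_F^2+\|B_2\|_F^2\ge2\operatorname{tr}(B_1H'B_2)=2\operatorname{tr}B_0=2\operatorname{tr}H.\qquad∎$$

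**Lemma B.3.** *Let $\gamma$ be perpendicular, with $\|A\|_2\le\omega$. Assume that $\omega\le\pi/4$, or that $D$ and $\Lambda$ are nested and $\omega\le\pi/2$. Then, for every $H\in\mathcal H$,*
$$\varphi_H(A)\ge\pi\Big(\frac\pi4-\omega\Big)M(H).$$

*Proof.* Write $M=M(H)$. We prove the inequality for $\omega=0$, $\pi/4$ and $\pi/2$, and then interpolate.

*The case $\omega=0$.* The matrix $Q_bHP_a=H\tilde Q_bP_a$ has rank $\tilde n_{ab}$. It therefore annihilates a subspace of the range of $P_aQ_b$ of dimension at least $(n_{ab}-\tilde n_{ab})_+$. Every vector $v$ in this subspace satisfies $v'Hv=v'Q_bHP_av=0$.

The ranges of the projections $P_aQ_b$ are mutually orthogonal, so we obtain $M$ orthonormal vectors with this property. Complete them to a basis. Since $f\ge0$ and $f(0)=\pi^2/4$, (A.1) gives
$$\varphi_H(0)=F(H)\ge\pi^2M/4.\tag{B.2}$$

*The case $\omega=\pi/4$.* Here $\varphi_H(A)=\Phi(e^AH)-\Phi(e^A)$. By Lemmas A.3 and B.2,
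$$\varphi_H(A)\ge\tfrac\pi2\operatorname{tr}(I-H)-2\operatorname{tr}(AH)\ge0 .$$

*The nested case with $\omega=\pi/2$.* Replacing $(D,\Lambda,A,H)$ by $(\Lambda,D,-A,H')$ changes neither $\varphi_H(A)$ nor $M$. We may therefore assume that the range of each $Q_b$ lies in the range of some $P_{a(b)}$.

Put $\Pi=\sum_b\tilde Q_bP_{a(b)}$. This is an orthogonal projection. Since $\tilde n_{a(b)b}\le\operatorname{tr}Q_b=n_{a(b)b}$, its rank is $\sum_b\tilde n_{a(b)b}=p-M$. Moreover,
$$H\Pi=\sum_bQ_bHP_{a(b)}=\sum_aP_aHP_a,$$
which commutes with $D$.

Take $S$ as in (A.2), so that $e^{i\pi S/2}=iS$. Apply (A.1) in a basis adapted to $\Pi$. Use the tangent bound $f(c)\ge\pi^2/4-\pi c$ on the range of $\Pi$, and $f\ge0$ on its kernel. This gives
$$F(iSH)\ge(p-M)\frac{\pi^2}4-\pi\operatorname{Re}\operatorname{tr}(iSH\Pi).$$
The last term has mean $-2\operatorname{tr}(AH\Pi)$, which is zero by (B.1). Thus (A.2) gives $\varphi_H(A)\ge-\pi^2M/4$.

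*Intermediate values.* For $\omega>0$, the function $u\mapsto\varphi_H(uA/\omega)$ is concave by Lemma A.1. We have shown that it is at least $\pi(\pi/4-u)M$ at $u=0$ and $u=\pi/4$, and also at $u=\pi/2$ in the nested case. Since this lower bound is affine in $u$, it holds at $u=\omega$. ∎

*Proof of Theorem 3.1.* Lemma B.3 and (3.1) give $E_H(A)\ge0$ for all $H\in\mathcal H$. So $\gamma$ is minimal by Lemma B.1.

Now suppose that $\|A\|_2<\omega$, and let $H\ne I$. If $M(H)=0$, then $\Delta(H)=0$ and $E_H(0)=\frac k2F(H)>0$. If $M(H)>0$, then (B.2) and (3.1) give $E_H(0)\ge\frac{k\pi\omega}2M(H)>0$.

Choose $s>1$ with $s\|A\|_2\le\omega$. The first part of the proof gives $E_H(sA)\ge0$. By concavity, $E_H(A)>0$. Lemma B.1 now gives uniqueness. ∎

*Proof of Corollary 3.2.* By the rearrangement inequality, $\Delta(\sigma)\ge0$ for all $\sigma$. Theorem 3.1 with $\omega=\pi/4$ then gives minimality and uniqueness in (i).

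For (ii), it suffices to show that $\Delta(\sigma)\ge gM(\sigma)$, since this implies (3.1) with $\omega=\omega_0$. By symmetry, assume that $y_i=y_j$ implies $x_i=x_j$. Then $M(\sigma)$ is the number of indices $i$ with $x_{\sigma(i)}\ne x_i$.

Let $\xi_1<\dots<\xi_r$ be the distinct values of the $x_i$, and put $I_a=\{y_i:x_i=\xi_a\}$. Then $\max I_a<\min I_{a+1}$. Let $\eta_a$ be the midpoint of these two numbers. Define $u_1=0$ and $u_{a+1}=u_a+(\xi_{a+1}-\xi_a)\eta_a$. For $y\in I_b$ and $a\ne b$,
$$(\xi_b-\xi_a)y-(u_b-u_a)=\sum_{\min(a,b)\le c<\max(a,b)}(\xi_{c+1}-\xi_c)\,|y-\eta_c|\ \ge\ \frac g2 .$$
Apply this with $\xi_a=x_i$ and $y=y_{\sigma(i)}$, and sum over $i$. The terms in $u$ cancel, and we obtain
$$\Delta(\sigma)=2\sum_i(x_{\sigma(i)}-x_i)\,y_{\sigma(i)}\ge gM(\sigma).$$

It remains to prove optimality. This argument does not use nesting. Choose $i,j$ with $(x_i-x_j)(y_i-y_j)=g$, and let $A$ generate a rotation through an angle $\alpha\in(0,\pi]$ in the coordinate plane $(i,j)$. The geodesic is perpendicular. The rotations through $-\pi/2$ and $-\pi$ in that plane belong to $\mathcal H$, and give respectively
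$$E_H(A)=k\Big(\frac{\pi^2}4-\pi\alpha\Big)+2g,\qquad E_H(A)=k(\pi^2-2\pi\alpha).$$
One of these is negative as soon as $\alpha>\omega_0$. This proves optimality in (ii). For (i), replace $D$ by $D^\epsilon$ and let $\epsilon\downarrow0$. The multiplicity pattern and the ordering are unchanged, while $g\to0$. ∎

We next record the spectra of signed cycles. A signed cyclic permutation matrix of order $\ell$ and determinant $1$ has eigenvalue arguments $\beta_j=\pi(2j-1-\ell)/\ell$ for $1\le j\le\ell$. Hence
$$\sum_j\beta_j^2=\frac{\pi^2(\ell^2-1)}{3\ell},\qquad \sum_j|\beta_j|=\frac\pi\ell\Big\lfloor\frac{\ell^2}2\Big\rfloor,\qquad \sum_j(\beta_j^2-2\omega|\beta_j|)=2\psi_\omega(\ell).\tag{B.3}$$
If the determinant is $-1$, the arguments are $\pi(2j-\ell)/\ell$. The first two sums are then $\pi^2(\ell^2+2)/(3\ell)$ and $\frac\pi\ell\lceil\ell^2/2\rceil$. So the third sum is at least
$$2\psi_\omega(\ell)+\frac{\pi(\pi-2\omega)}{\ell},$$
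which is at least $2\psi_\omega(\ell)$ for $0\le\omega\le\pi/2$.

*Proof of Theorem 3.3.* Let $H\in\mathcal H$. Write $H=e^B$, with $B$ real antisymmetric and $\|B\|_F^2=F(H)$. Let $\Sigma$ be a diagonal matrix of independent uniform signs. Then $\Sigma H\Sigma\in\mathcal H$ and $\Delta(\Sigma H\Sigma)=\Delta(H)$. Also $\mathbb E(\Sigma B\Sigma)=0$, because $B$ has zero diagonal. By Lemma A.1(i),
$$\mathbb E\,F(e^A\Sigma H\Sigma)\le\mathbb E\|A+\Sigma B\Sigma\|_F^2=\|A\|_F^2+F(H).$$

If $\gamma$ is minimal, it follows that
$$0\le\mathbb E\,E_{\Sigma H\Sigma}(A)\le E_H(0).$$
We also have $E_H(A)\ge0$, so concavity gives $E_H(sA)\ge0$ for $0\le s\le1$. Lemma B.1 proves the first claim.

For (3.2), let $H$ act as the cycle $\sigma$ with signs chosen to give determinant $1$, and let it fix the remaining coordinates. By (B.3), the inequality $E_H(0)\ge0$ is (3.2). ∎

*Proof of Theorem 3.4.* If $\omega_*<0$, some cycle violates (3.2). So (i) follows from Theorem 3.3.

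For (ii), note that $\mathcal H$ consists of signed permutation matrices. Decompose $H\in\mathcal H$ into signed cycles $\sigma$, of lengths $\ell_\sigma$. Both $\Delta$ and the sums in (B.3) are additive over cycles, and $\psi_\omega(1)=0$. For $\|A\|_2\le\omega_*$, Lemma A.2 and the computation of the spectra above give
$$E_H(A)\ \ge\ \frac k2\sum_j(\beta_j^2-2\omega_*|\beta_j|)+\Delta(H)\ \ge\ \sum_\sigma\big(k\psi_{\omega_*}(\ell_\sigma)+\Delta(\sigma)\big)\ \ge\ 0 .$$
So $\gamma$ is minimal.

The middle inequalities also show that $E_H(0)\ge k\omega_*\sum_j|\beta_j|$, which is positive when $\omega_*>0$ and $H\ne I$. If $\|A\|_2<\omega_*$, uniqueness follows by concavity, as in the proof of Theorem 3.1.

For (iii), suppose first that $\omega_*=\pi/2$. A rotation in a coordinate plane through an angle slightly greater than $\pi/2$ is not minimal, by the computation in the proof of Corollary 3.2.

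Otherwise, take a cycle $\sigma$ that attains the minimum in (3.3). Let $H=e^B$ be a corresponding signed cycle of determinant $1$, with $B$ its principal logarithm. Let $J$ be the real antisymmetric matrix obtained from $B$ by replacing each eigenvalue $i\beta$ by $i\operatorname{sgn}\beta$. Put $A=-\omega J$, so that $\|A\|_2=\omega$. Then
$$\varphi_H(A)\le\|B-\omega J\|_F^2-\omega^2\|J\|_F^2=2\psi_\omega(\ell).$$
Hence $E_H(A)\le k\psi_\omega(\ell)+\Delta(\sigma)<0$, and $\gamma$ is not minimal. ∎

*Proof of Theorem 4.1.* Here we no longer normalize $U$ to be $I$. Apply the same even signed permutation to both endpoints of the given geodesic, so that both lists of eigenvalues become nonincreasing. This does not change $A$. The endpoints are then $(U,D)$ and $(V,\Lambda)$, with
$$V=e^AU,\qquad U=U_0R_1,\qquad V=V_0R_2,$$
where $R_1$ commutes with $D$ and $R_2$ commutes with $\Lambda$.

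The map $K\mapsto R_2KR_1'$ is a bijection of $\mathcal C$. With $\tilde A=U'AU$, we have
$$V_0(R_2KR_1')U_0'=Ue^{\tilde A}KU'.$$
It therefore suffices to show that $I\in\mathcal C$ is the unique minimizer of $\Phi(e^{\tilde A}K)$.

Let $K=\mathbb E(H_2H_1')\in\mathcal C$. For $m=1,2$, split $H_m=H_m^0+H_m^1$, where $H_m^0$ retains the entries $(i,j)$ for which both $d_i=d_j$ and $\lambda_i=\lambda_j$. The matrices $H_1^1$, $H_2^1$ and $H_1^0-H_2^0$ have disjoint supports. Hence
$$\operatorname{tr}(I-K)=\tfrac12\mathbb E\|H_1-H_2\|_F^2\ge\tfrac12\mathbb E\big(\|H_1^1\|_F^2+\|H_2^1\|_F^2\big).$$

The matrix $H_2^0H_1'$ commutes with $D$, and $H_2^1(H_1^0)'$ commutes with $\Lambda$. By (B.1), applied to $\tilde A$,
$$|\operatorname{tr}(\tilde AK)|=\big|\mathbb E\operatorname{tr}\big(\tilde AH_2^1(H_1^1)'\big)\big|\le\|A\|_2\operatorname{tr}(I-K).$$

Choose $\omega$ with $\|A\|_2<\omega<\pi/4$. Lemma A.3 gives
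$$\Phi(e^{\tilde A}K)-\Phi(e^{\tilde A})\ge2\omega(\cot\omega-1)\operatorname{tr}(I-K).$$
Since $\|K\|_2\le1$, the right side is positive unless $K=I$. This proves the first claim.

The curve is the unique minimal one by Theorem 3.1 with $\omega=\pi/4$. The formula for it follows from $X=UDU'$ and $e^{-A}Ye^A=U\Lambda U'$. ∎

## References

[1] E. Carlen, *Trace inequalities and quantum entropy: an introductory course*, in Entropy and the Quantum, Contemp. Math. 529, AMS, 2010, pp. 73–140.

[2] C. E. Durán, L. E. Mata-Lorenzo, and L. Recht, *Metric geometry in homogeneous spaces of the unitary group of a C\*-algebra. Part I. Minimal curves*, Adv. Math., 184 (2004), pp. 342–366.

[3] A. Garnier, *Dirichlet–Voronoi domain and injectivity radius of flag manifolds – equivariant cell structure on $O(3)/O(1)^3$*, arXiv:2011.06338.

[4] D. Groisser, S. Jung, and A. Schwartzman, *Geometric foundations for scaling-rotation statistics on symmetric positive definite matrices: minimal smooth scaling-rotation curves in low dimensions*, Electron. J. Stat., 11 (2017), pp. 1092–1159.

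[5] D. Groisser, S. Jung, and A. Schwartzman, *Uniqueness questions in a scaling-rotation geometry on the space of symmetric positive-definite matrices*, Differential Geom. Appl., 79 (2021); arXiv:1702.03237.

[6] S. Jung, B. Rooks, D. Groisser, and A. Schwartzman, *Averaging symmetric positive-definite matrices on the space of eigen-decompositions*, arXiv:2306.12025.

[7] S. Jung, A. Schwartzman, and D. Groisser, *Scaling-rotation distance and interpolation of symmetric positive-definite matrices*, SIAM J. Matrix Anal. Appl., 36 (2015), pp. 1180–1201.

[9] A. Naor, O. Regev, and T. Vidick, *Efficient rounding for the noncommutative Grothendieck inequality*, Theory Comput., 10 (2014), pp. 257–295.

[10] R. T. Rockafellar, *Characterization of the subdifferentials of convex functions*, Pacific J. Math., 17 (1966), pp. 497–510.

[11] A. Schwartzman, *Random ellipsoids and false discovery rates: statistics for diffusion tensor imaging data*, Ph.D. thesis, Stanford University, 2006.

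[12] Y.-C. Wong, *Differential geometry of Grassmann manifolds*, Proc. Natl. Acad. Sci. USA, 57 (1967), pp. 589–594.
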